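\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\title{Edge-Isoperimetry in Chamber Graphs without General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound edge boundaries in chamber graphs of arbitrary affine hyperplane arrangements. Our main result is that every nonempty set $S$ of bounded chambers in $\R^d$ satisfies $|\partial S|\ge c_d|S|^{1-\sqrt{8/d}}$, however degenerate the arrangement is. We also construct arbitrarily large such sets with $|\partial S|=O(|S|^{1-1/(2\sqrt d)})$. Thus the worst-case isoperimetric dimension of a chamber graph in $\R^d$ has order $\sqrt d$, compared with $d$ for the grid. For small $d$ the same argument gives the exponent $(d-1)/(2d)$, which is optimal in the plane. The proof slices $S$ by hyperplanes of the arrangement and controls their coincidences with the joints theorem. As a consequence, for $n$ hyperplanes the worst-case expected time for the lazy random walk to reach an unbounded chamber is $n^{\Theta(\sqrt d)}$, although its mixing time can be $\Omega(n^d)$.
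\end{abstract}

\section{Introduction}

Let $\cH$ be a set of $n$ affine hyperplanes in $\R^d$. Its \emph{chambers} are the connected components of the complement of their union. They are the vertices of the \emph{chamber graph}, in which an edge joins two chambers lying on opposite sides of a common facet. For a set $S$ of chambers, the \emph{edge boundary} $\partial S$ consists of the edges with exactly one end in $S$. We ask how small $\partial S$ can be when nothing is assumed about $\cH$.

\subsection{Motivation}

The model case is the grid $\mathbb Z^d$, the chamber graph of $d$ families of parallel hyperplanes. Its finite subsets satisfy $|\partial S|\ge c|S|^{1-1/d}$, and this inequality governs how fast a random walk spreads. One would like to know how much of it survives in every arrangement.

Marc \cite{Marc} studied this question for arrangements in general position. He also showed that degeneracies matter: in the arrangement of lines spanned by the vertices of a generic convex polygon, the chambers inside the polygon satisfy $|\partial S|=\Theta(|S|^{1/4})$. He closed with the problem of understanding isoperimetry in all dimensions with no general-position hypothesis. This is the problem we address.

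Unbounded chambers need separate treatment. In every dimension, half of the chambers of a large arrangement can be cut off by a bounded number of edges (Proposition~\ref{prop:half}). The right analogue of a finite subset of the grid is a set of bounded chambers. We therefore let $\alpha_d$ be the supremum of the exponents $\alpha$ for which there is $c>0$ with
\[
   |\partial S|\ge c\,|S|^{\alpha}
\]
for all arrangements in $\R^d$ and all nonempty sets $S$ of bounded chambers. The number $1/(1-\alpha_d)$ is the worst-case \emph{isoperimetric dimension}.

\subsection{Related Work}

Sharp edge-isoperimetric inequalities are classical for cubes and grids \cite{Harper,BL}. For arrangements in general position, Marc \cite{Marc} obtained the exponent $(d-1)/d$ for proper convex sets in all dimensions, and for arbitrary sets of at most half of the chambers when $d\le3$. For $d=3$ he deduced that the lazy walk mixes in $O(n^2\log n)$ steps. His polygon gives $\alpha_2\le 1/4$. We know of no earlier lower bound for $\alpha_d$.

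We use two tools from other areas. The first is the non-clashing condition of Kuzmin and Warmuth \cite{KW} from sample compression; see also \cite{CCMW}. For simple arrangements, maps satisfying it arise from sweeping \cite{RR}. Lemma~\ref{lem:own} adapts this standard construction.

The second is the joints theorem of Guth and Katz \cite{GK}, extended to all dimensions in \cite{KSS,Q} and to multiplicities by Zhang \cite{Zhang}. We need its dual form, due to Tang \cite{Tang} and to Carbery and Tang \cite{CT}. Tang's proof rests on the method of Yu and Zhao \cite{YZ} and Tidor, Yu and Zhao \cite{TYZ}. Our practice of discounting hyperplanes in a subspace of small dimension is in the spirit of the broad--narrow decomposition of Bourgain and Guth \cite{BG}.

\subsection{Approach and main results}

Our main result is that for all $d\ge2$,
\[
   1-\sqrt{\frac8d}\ \le\ \alpha_d\ \le\ 1-\frac1{2\sqrt d}.
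\]
Equivalently, the worst-case isoperimetric dimension lies between $\sqrt{d/8}$ and $2\sqrt d$. We also prove $\alpha_d\ge(d-1)/(2d)$, so Marc's planar example is optimal. See Theorem~\ref{thm:main} and Corollary~\ref{cor:exponent}. The lower bounds extend to all sets of chambers if each unbounded chamber is counted as one boundary edge (Corollary~\ref{cor:all}).

The proof is an induction on the dimension, in which $S$ is sliced by hyperplanes of $\cH$. The boundary of a slice consists of faces of codimension two, and these must be charged to facets in $\partial S$. There are two obstacles. A facet can have many faces of codimension two. We define the slices so that only $2d^2$ of them need to be charged to it. Also, one face of codimension two can lie in many hyperplanes, and thus in many slices. Here we use boundedness. In the dual projective space, a hyperplane with a bounded slice is a point lying on lines in many independent directions, and the joints theorem limits how crowded these lines can be.

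The square root comes from balancing two losses. Using $t$ independent directions costs $1/t$ in the exponent. To keep $t$ directions available we stop slicing in dimension about $2t$, which costs $2t/d$. The construction in Proposition~\ref{prop:example} exhibits the same balance.

Finally, Corollary~\ref{cor:walk} shows that the lazy walk reaches an unbounded chamber in expected time $O(n^{6\sqrt d})$, and that $\Omega(n^{\sqrt d/2})$ steps can be needed.

\section{Preliminaries and basic lemmas}

Arrangements are finite. Constants implied by $O$, $\Omega$, $\Theta$ and $\gtrsim$ depend only on the dimension, except in the expression $n^{\Theta(\sqrt d)}$, whose exponent has absolute constants.

Let $\cH$ be an arrangement in a real affine space $X$ of dimension $d\ge1$. Let $X^*$ be the $(d+1)$-dimensional vector space of affine functions on $X$. We identify a hyperplane with the one-dimensional subspace of $X^*$ spanned by its equation. For a subspace $U\subseteq X^*$ we write $H\in U$ if the equation of $H$ lies in $U$, and we put $\cH_U=\{H\in\cH\mid H\in U\}$. Hyperplanes are \emph{independent modulo} $U$ if their equations are linearly independent in $X^*/U$.

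For $H\in\cH$, the nonempty intersections of $H$ with the other hyperplanes form an arrangement $\cH^H$ in $H$. Its chambers are the \emph{facets} of $\cH$ in $H$. A facet $F$ lies in one hyperplane $H_F$ and between two chambers, its \emph{sides}. We identify facets with edges of the chamber graph. A \emph{wall} of a chamber is the hyperplane of one of its facets.

A \emph{ridge} is a face of $\cH$ of codimension two. The ridges in $H$ are the facets of $\cH^H$. Suppose that $\mu\ge2$ hyperplanes contain a ridge $\rho$. The chambers and facets around $\rho$ form a cycle of length $2\mu$. Each of the $\mu$ hyperplanes contains two opposite facets of the cycle, and no other hyperplane separates two of its chambers.

We call a set of chambers \emph{bounded} if all its members are bounded. We use the standard fact that $m$ hyperplanes determine at most $(m+1)^d$ chambers, together with the following lower bound.

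\begin{obs}\label{obs:vertices}
Let $P$ be a $d$-polytope whose facet hyperplanes belong to $\cH$. The number of chambers in $P$ is at least the number of vertices of $\cH$ in the interior of $P$.
\end{obs}

Indeed, for a generic linear function, every vertex is the unique lowest point of the closure of some chamber.

Boundedness enters the proof of the lower bound only through the next lemma.

\begin{lem}\label{lem:span}
Let $S$ be a nonempty bounded set of chambers and let $U$ be a proper subspace of $X^*$. Then some $F\in\partial S$ has $H_F\notin U$.
\end{lem}

\begin{proof}
A nonzero linear functional on $X^*$ vanishes on $U$. It is either a multiple of evaluation at a point $z$ or a directional derivative. So the hyperplanes in $U$ all contain $z$, or are all parallel to one direction. From a generic point of a chamber of $S$, follow the ray pointing away from $z$, or in that direction. This ray meets no hyperplane of $\cH_U$ and no face of codimension at least two. It eventually leaves the chambers of $S$, so it crosses a facet in $\partial S$.
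\end{proof}

Next we select a few walls of every chamber.

\begin{lem}\label{lem:own}
One can assign to every chamber $C$ a set $\beta(C)$ of at most $d^2$ walls of $C$ so that any two distinct chambers $C,C'$ are separated by a member of $\beta(C)\cup\beta(C')$.
\end{lem}

\begin{proof}
Identify $X$ with $\R^d$. Translate the hyperplanes slightly, so that no $d+1$ of them meet and the sign vector of every chamber is still realized. Let $\widetilde C$ be the closed chamber of the new arrangement corresponding to $C$. Let $v_C$ be its point of least norm, and let $\beta_0(C)$ consist of the at most $d$ hyperplanes whose translates contain $v_C$.

Suppose that no member of $\beta_0(C)\cup\beta_0(C')$ separates $C$ from $C'$. Consider the polyhedron defined by only those inequalities of $\widetilde C$ that come from $\beta_0(C)$. By convexity, $v_C$ is its unique point of least norm. This polyhedron contains $\widetilde C'$, so $\|v_C\|\le\|v_{C'}\|$, with equality only if $v_C=v_{C'}$. By symmetry, $v_C=v_{C'}$. A hyperplane separating $\widetilde C$ from $\widetilde C'$ would contain this point and so come from $\beta_0(C)$. Hence $C=C'$.

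It remains to replace each $H\in\beta_0(C)$ by walls of $C$. In the original arrangement, $C$ is the intersection of the open half-spaces given by its walls, and it misses the closed half-space on the other side of $H$. By Helly's theorem, some intersection of at most $d$ of those open half-spaces already misses it. Any chamber separated from $C$ by $H$ is separated from $C$ by one of these at most $d$ walls. Let $\beta(C)$ be the set of all walls chosen in this way.
\end{proof}

Fix such a map $\beta$. We say that $C$ \emph{owns} the hyperplanes in $\beta(C)$, and also its facets in those hyperplanes. Applying the lemma to adjacent chambers shows that every facet has one or two owners.

\begin{defi}
Let $d\ge2$ and let $S$ be a set of chambers.
\begin{itemize}
\item For $H\in\cH$, the \emph{slice} $S_H$ is the set of facets in $H$ that have an owner in $S$. It is a set of chambers of $\cH^H$, so its edge boundary $\partial S_H$ is a set of ridges.
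\item A facet $F$ \emph{marks} a ridge $\rho$ if $\rho\subseteq\overline F\cap W$ for some hyperplane $W\ne H_F$ owned by a side of $F$.
\end{itemize}
\end{defi}

Slices of a bounded set are bounded, and
\begin{equation}\label{eq:sum}
   \sum_{H\in\cH}|S_H|\le d^2|S|.
\end{equation}
For $W\neq H_F$, the set $\overline F\cap W$ is a proper face of $\overline F$ and contains at most one ridge. So a facet marks at most $2d^2$ ridges. The marked ridges account for the boundaries of all slices.

\begin{lem}\label{lem:mark}
For every $H\in\cH$, every ridge in $\partial S_H$ is marked by a facet in $\partial S$.
\end{lem}

\begin{proof}
Let $\rho\in\partial S_H$. Of the two facets in $H$ at $\rho$, one has an owner $C_1\in S$, and the other has an owner $C_2\notin S$. Both chambers own $H$ and lie on the cycle around $\rho$. Each of the two paths from $C_1$ to $C_2$ in this cycle contains an edge of $\partial S$. Choose one on each path, and call them $F$ and $F'$.

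Suppose that neither marks $\rho$. Then the sides of $F$ own no hyperplane through $\rho$ except possibly $H_F$, and likewise for $F'$. Deleting $F$ and $F'$ splits the cycle into two arcs, one containing $C_1$ and the other $C_2$. Take an arc of minimum length, with ends $D$ at $F$ and $D'$ at $F'$. It contains neither the edge opposite $F$ nor the edge opposite $F'$. So neither $H_F$ nor $H_{F'}$ separates $D$ from $D'$. Hence no member of $\beta(D)\cup\beta(D')$ separates them, and $D=D'$ by Lemma~\ref{lem:own}.

The arc is therefore a single chamber. This chamber is $C_1$ or $C_2$, so it owns $H$. Since $F$ and $F'$ are consecutive on the cycle, they lie in different hyperplanes. One of them is thus not in $H$, and it marks $\rho$. This is a contradiction.
\end{proof}

We will use the following form of the joints theorem. Apart from the explicit constant, it is a case of Tang's discrete factorisation theorem \cite[Theorem~1]{Tang}. A short proof is included in the Appendix.

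\begin{thm}[Joints factorisation]\label{thm:joints}
Let $2\le t\le d$. Let $J$ be a finite set of points and $\cL$ a finite set of lines in real projective $d$-space. Let $p:J\to[0,1]$ satisfy $\sum_x p(x)\le1$. Then there are numbers $\nu(x,L)\ge0$, for $L\in\cL$ and $x\in J\cap L$, such that
\[
   \sum_{x\in J\cap L}\nu(x,L)\le1\qquad\text{for every }L\in\cL,
\]
and
\[
   \prod_{i=1}^t\nu(x,L_i)\ge\frac{p(x)}{2\,t!}
\]
whenever $L_1,\dots,L_t\in\cL$ pass through $x\in J$ in linearly independent directions.
\end{thm}

\section{First results: sets with small boundary}

We begin by showing why unbounded chambers must be treated separately.

\begin{prop}\label{prop:half}
For every $d\ge2$ there are arrangements of $n$ hyperplanes in $\R^d$, with $n$ arbitrarily large, that have $\Theta(n^d)$ chambers and a set $S$ of exactly half of the chambers with $|\partial S|\le2^d$. The lazy simple random walk on their chamber graphs has mixing time $\Omega(n^d)$.
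\end{prop}

\begin{proof}
Put $\ell_i=x_i$ for $i<d$ and $\ell_d=1-x_1-\dots-x_{d-1}$. Take the hyperplane $H_0=\{x_d=0\}$ and all hyperplanes $\ell_i=jx_d$ with $1\le i\le d$ and $j\in\{-q,\dots,q\}$. Let $S$ consist of the chambers with $x_d>0$. Reflection in $H_0$ exchanges $S$ with its complement.

The coordinates $u_i=\ell_i/x_d$ identify $\{x_d>0\}$ with $\{\sum_i u_i>0\}$ and turn the hyperplanes into $u_i=j$. Thus $|S|\ge q^d$. Since $\cH^{H_0}$ has only $d$ hyperplanes, $|\partial S|\le2^d$. The last assertion follows from the bottleneck bound for mixing times \cite[Chapter~7]{LP}.
\end{proof}

For bounded sets we combine two effects in a product of two simplices. On one group of its facets, many hyperplanes have the same trace. On the other group, the traces have few crossings.

\begin{prop}\label{prop:example}
Let $1\le r\le d-2$. There are arrangements of $n$ hyperplanes in $\R^d$, with $n$ arbitrarily large, and bounded sets $S$ with $|S|=\Theta(n^d)$ and
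\[
   |\partial S|=O(|S|^{\alpha}),\qquad
   \alpha=\Bigl(1-\frac1d\Bigr)\Bigl(1-\frac{r}{d-1+r+r^2}\Bigr).
\]
For $d\ge3$ and $r=\lfloor\sqrt d\rfloor$ we have $\alpha<1-1/(2\sqrt d)$.
\end{prop}

\begin{proof}
Put $s=d-r$ and write $\R^d=\R^r\times\R^s$. Let $x_0,\dots,x_r$ be barycentric coordinates for a simplex $\Delta\subset\R^r$, and let $y$ be the coordinate in $\R^s$. Let $k\ge d$ and $q\ge 1$ be integers, to be fixed later.

Choose $k$ hyperplanes in general position,
\[
   \langle b_c,y\rangle=\sum_{i=0}^r a_{c,i}\,x_i\qquad(1\le c\le k),
\]
such that any $s$ of the vectors $b_c$ are independent. After a homothety, all their $\binom kd$ vertices lie over the interior of $\Delta$. For each $c$ and $i$, choose $q$ generic numbers $a_{c,i,1},\dots,a_{c,i,q}$ very close to $a_{c,i}$. Replace the $c$th hyperplane by the \emph{cluster} of $q^{r+1}$ hyperplanes
\[
   \langle b_c,y\rangle=\sum_{i=0}^r a_{c,i,j_i}\,x_i,
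   \qquad (j_0,\dots,j_r)\in\{1,\dots,q\}^{r+1}.
\]

Let $M=\max|a_{c,i,j}|$. Call cluster $c$ \emph{active} at $y$ if $|\langle b_c,y\rangle|\le M$. Only active clusters meet $\Delta\times\{y\}$. The set of points $y$ with at least $s$ active clusters is bounded, so it lies in the interior of a simplex $\Delta'\subset\R^s$. Let $\cH$ consist of the clusters and the $d+2$ facet hyperplanes of $P=\Delta\times\Delta'$. Let $S$ be the set of chambers in $P$. Then $n=\Theta(kq^{r+1})$.

We first count chambers. Any $d$ hyperplanes from distinct clusters meet in a point near one of the original vertices. This point is interior to $P$, because $d\ge s$ clusters are active there. Different choices give different points. This is clear if they use different sets of clusters. Otherwise the second choice has a hyperplane involving a coefficient $a_{c,i,j}$ absent from the first choice. As $x_i>0$ at the first point, that point lies on this hyperplane for only one value of the coefficient, which genericity excludes. Observation~\ref{obs:vertices} gives
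\[
   |S|\ge\binom kd q^{(r+1)d}=\Omega(n^d).
\]

We next count the facets of $\cH$ in the boundary of $P$. On $x_i=0$, each cluster has only $q^r$ distinct traces. So this hyperplane contains $O((kq^r)^{d-1})$ facets.

Now let $\Phi$ be a facet of $\Delta'$. The $2k$ equations $\langle b_c,y\rangle=\pm M$ divide $\Phi$ into $O(k^{s-1})$ relatively open convex pieces, up to a set of lower dimension. On each piece the set of active clusters is constant and has at most $s-1$ members. These clusters divide the product of $\Delta$ with the piece into $O(q^{(r+1)(d-1)})$ parts. Each part lies in a single facet of $\cH$, and every facet in $\Delta\times\Phi$ contains a part. Therefore
\[
   |\partial S|=O\bigl((kq^r)^{d-1}+k^{d-1-r}q^{(r+1)(d-1)}\bigr).
\]
Take $k=u^{d-1}$ and $q=u^r$ for a large integer $u$. Both terms equal $u^{(d-1)(d-1+r^2)}$, while $|S|=\Theta(u^{d(d-1+r+r^2)})$. This gives the stated exponent.

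Finally, $r=\lfloor\sqrt d\rfloor$ satisfies $d/r+r\le2\sqrt d+1$, and hence
\[
   \alpha\le\Bigl(1-\frac1d\Bigr)\Bigl(1-\frac1{2\sqrt d+2}\Bigr)
   =1-\frac1{2\sqrt d}-\frac1{2d}.\qedhere
\]
\end{proof}

In low dimensions a single simplex does better.

\begin{prop}\label{prop:simplex}
For every $d\ge2$ we have $\alpha_d\le(1-1/d)^2$.
\end{prop}

\begin{proof}
Take $d$ hyperplanes $\sum_{i=1}^d a_{c,i}x_i=1$ with positive coefficients that meet in a single point of the open positive orthant. As above, replace each by a cluster of $q^d$ hyperplanes. Add the facet hyperplanes of the simplex $P=\{x\ge0,\ \sum_i x_i\le\lambda\}$, with $\lambda$ so large that no cluster meets the part of the orthant where $\sum_i x_i\ge\lambda$. The set $S$ of chambers in $P$ has $|S|\ge q^{d^2}$. Each coordinate hyperplane carries $O(q^{d-1})$ distinct traces, so $|\partial S|=O(q^{(d-1)^2})$.
\end{proof}

\section{The inequality in arbitrary dimension}

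We now prove the lower bound.

\begin{thm}\label{thm:main}
Let $S$ be a nonempty set of bounded chambers of an arbitrary arrangement in $\R^d$. For every integer $t\ge2$ with $2t-2\le d$,
\[
   |\partial S|\gtrsim|S|^{\left(1-\frac1t\right)\left(1-\frac{2t-2}d\right)}.
\]
Moreover, $|\partial S|\gtrsim|S|^{(d-1)/(2d)}$.
\end{thm}

Fix $t\ge2$ and put $\theta=1-1/t$. The induction uses a weighted boundary, in which some hyperplanes may be made cheap at the expense of others.

\begin{defi}
Let $K$ be a subspace of $X^*$. A function $g:\cH\to[0,\infty)$ is \emph{$K$-admissible} if
\[
   g(W_1)\cdots g(W_t)\ge1
\]
whenever $W_1,\dots,W_t\in\cH$ are independent modulo $K$. Put
\[
   g(\partial S)=\sum_{F\in\partial S}g(H_F),
   \qquad
   B_K(S)=\inf\{g(\partial S)\mid g\text{ is $K$-admissible}\}.
\]
A $K$-admissible function $g$ is \emph{normalized}, with \emph{cheap subspace} $U$, if $U\supseteq K$, $\dim U=\dim K+t-1$, and $g(H)=\max g\ge1$ for all $H\in\cH\setminus\cH_U$.
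\end{defi}

The constant function $1$ is admissible, so $|\partial S|\ge B_0(S)$, where $0$ denotes the zero subspace. For a subspace $U$ and a chamber $Q$ of $\cH_U$, write $S[Q]$ for the set of members of $S$ contained in $Q$.

\begin{lem}\label{lem:normal}
Let $S$ be nonempty and bounded, and suppose that $\dim K+t\le d+1$.
\begin{enumerate}
\item[(i)] The infimum defining $B_K(S)$ may be taken over normalized functions.
\item[(ii)] Let $g$ be normalized with cheap subspace $U$. With $Q$ ranging over the chambers of $\cH_U$,
\[
   g(\partial S)\ge\bigl|\{Q\mid S[Q]\ne\emptyset\}\bigr|
   \qquad\text{and}\qquad
   g(\partial S)\ge\sum_Q B_U(S[Q]).
\]
\end{enumerate}
In particular, $B_K(S)\ge1$.
\end{lem}

\begin{proof}
(i) Let $g$ be $K$-admissible. By Lemma~\ref{lem:span}, $\cH$ spans $X^*$. For $j=1,\dots,t$, choose $W_j\in\cH$ of least weight outside $K+W_1+\dots+W_{j-1}$. The weights $g(W_j)$ are nondecreasing and their product is at least $1$. Hence $\gamma:=g(W_t)\ge1$.

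Let $V_1,\dots,V_t\in\cH$ be independent modulo $K$, listed by nondecreasing weight. One of $V_1,\dots,V_j$ lies outside $K+W_1+\dots+W_{j-1}$. So $\min(g(V_j),\gamma)\ge g(W_j)$ for each $j$. It follows that $\min(g,\gamma)$ is $K$-admissible. It is normalized, with cheap subspace $K+W_1+\dots+W_{t-1}$.

(ii) Let $\chi$ be the indicator function of $\cH\setminus\cH_U$. A facet $F$ with $H_F\notin U$ lies in one chamber $Q$, together with both of its sides. Thus
\[
   g(\partial S)\ge\chi(\partial S)=\sum_Q\chi\bigl(\partial (S[Q])\bigr).
\]
Since $\dim U\le d$, Lemma~\ref{lem:span} shows that each term with $S[Q]\neq\emptyset$ is at least $1$. Since $\chi$ is $U$-admissible, each term is also at least $B_U(S[Q])$.
\end{proof}

For $H\notin K$, let $K_H\subseteq H^*$ be the image of $K$ under restriction to $H$. It has the same dimension as $K$. The next proposition is the inductive step, and it loses only a constant factor.

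\begin{prop}\label{prop:slice}
Let $t\le d$, and let $g$ be a normalized $K$-admissible function with cheap subspace $U$. Let $T\subseteq S$ be nonempty and let $\cG\subseteq\cH\setminus\cH_U$. Suppose that at least half of the chambers of $T$ own a member of $\cG$, and that for some $a>0$,
\[
   B_{K_H}(S_H)\ge a\,|T_H|^{\theta}\qquad\text{for all }H\in\cG.
\]
Then $g(\partial S)\gtrsim a\,|T|^{\theta}$.
\end{prop}

\begin{proof}
Discard from $\cG$ the hyperplanes with $T_H=\emptyset$. Regard the remaining ones as points of the projective space $\mathbb P(X^*)$, with weights
\[
   p(H)=\frac{|T_H|}{d^2|T|}.
\]
These sum to at most $1$ by \eqref{eq:sum}. Each flat $R$ of $\cH$ of codimension two defines a projective line, formed by the affine functions vanishing on $R$. The point $H$ lies on this line exactly when $H\supset R$. Let $\nu(H,R)$ be given by Theorem~\ref{thm:joints}, and put
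\[
   \bar g(R)=\min\{g(W)\mid W\in\cH,\ W\supset R\}.
\]

We claim that for $H\in\cG$ the function
\[
   g_H(R)=\Bigl(\frac{2\,t!}{p(H)}\Bigr)^{1/t}\nu(H,R)\,\bar g(R)
   \qquad(R\in\cH^H)
\]
is $K_H$-admissible. Let $R_1,\dots,R_t\in\cH^H$ be independent modulo $K_H$. Since $g(H)=\max g$, the minimum defining $\bar g(R_i)$ is attained at some $W_i\ne H$. The equation of $W_i$ restricts to an equation of $R_i$ in $H$. Hence $W_1,\dots,W_t$ are independent modulo $K+H$. This has two consequences. First, $\prod_i\bar g(R_i)\ge1$. Second, the lines joining $H$ to the points $W_i$ have independent directions at $H$, so $\prod_i\nu(H,R_i)\ge p(H)/(2\,t!)$. The claim follows.

Write $R_\rho$ for the affine span of a ridge $\rho$, and let $E=\bigcup_{H\in\cG}\partial S_H$. The claim and the inequality $\sum_H\nu(H,R)\le1$ give
\[
   \sum_{H\in\cG}\Bigl(\frac{p(H)}{2\,t!}\Bigr)^{1/t}B_{K_H}(S_H)
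   \le\sum_{H\in\cG}\ \sum_{\rho\in\partial S_H}\nu(H,R_\rho)\,\bar g(R_\rho)
   \le\sum_{\rho\in E}\bar g(R_\rho).
\]
By Lemma~\ref{lem:mark}, each $\rho\in E$ is marked by some $F\in\partial S$, and then $\bar g(R_\rho)\le g(H_F)$. A facet marks at most $2d^2$ ridges, so the right-hand side is at most $2d^2g(\partial S)$. Since $\theta+1/t=1$, we obtain
\[
   g(\partial S)\gtrsim a\,|T|^{-1/t}\sum_{H\in\cG}|T_H|.
\]
The last sum is at least $|T|/4$, because a facet has at most two owners.
\end{proof}

We apply this step twice. The first application treats sets whose chambers can be distinguished by few hyperplanes.

\begin{prop}\label{prop:few}
Let $d\ge2t-2$ and $\dim K=t-1$. Let $\cP\subseteq\cH$ have at most $m$ members, where $m\ge1$. If a bounded set $S$ meets $N$ chambers of $\cP$, then
\[
   B_K(S)\gtrsim\bigl(N/m^{2t-2}\bigr)^{\theta}.
\]
\end{prop}

\begin{proof}
We may assume that $S\ne\emptyset$, and we use induction on $d$. For $d=2t-2$ we have $N\le(m+1)^{2t-2}$, and $B_K(S)\ge1$ by Lemma~\ref{lem:normal}.

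Let $d>2t-2$, and let $g$ be normalized with cheap subspace $U$. Choose $T\subseteq S$ with exactly one member in each of the $N$ chambers of $\cP$.

\smallskip\noindent
\emph{Case 1: at least half of the chambers of $T$ own only hyperplanes in $U$.}
By Lemma~\ref{lem:own}, these chambers lie in distinct chambers of $\cH_U$. Lemma~\ref{lem:normal}(ii) gives $g(\partial S)\ge N/2$, which suffices.

\smallskip\noindent
\emph{Case 2: at least half of them own a hyperplane outside $U$.}
For $H\notin U$, let $\cP^H$ be the arrangement induced on $H$ by $\cP\setminus\{H\}$. Consider the members of $T_H$ in one chamber of $\cP^H$. They have distinct owners in $T$, and no member of $\cP\setminus\{H\}$ separates these owners. So there are at most two of them. Hence $S_H$ meets at least $|T_H|/2$ chambers of $\cP^H$, and by induction
\[
   B_{K_H}(S_H)\gtrsim\bigl(|T_H|/m^{2t-2}\bigr)^{\theta}.
\]
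Proposition~\ref{prop:slice} with $\cG=\cH\setminus\cH_U$ gives the required bound on $g(\partial S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $e=2t-2$. We prove by induction on $d\ge e$ that every nonempty bounded set satisfies
\begin{equation}\label{eq:goal}
   B_0(S)\gtrsim|S|^{\theta(1-e/d)}.
\end{equation}
For $d=e$ this follows from $B_0(S)\ge1$.

Let $d>e$ and put $m=|S|^{1/d}$, so that the right-hand side of \eqref{eq:goal} is $(|S|/m^e)^\theta$. Let
\[
   \cP=\{H\in\cH\mid |S_H|>8d^2m^{d-1}\}.
\]
By \eqref{eq:sum}, $|\cP|\le m/8$. Let $g$ be a normalized $0$-admissible function. Its cheap subspace $U$ has dimension $t-1$. Put $\cG=\cH\setminus(\cP\cup\cH_U)$.

\smallskip\noindent
\emph{Case 1: at least half of the chambers of $S$ own a member of $\cG$.}
For $H\in\cG$ with $S_H\neq\emptyset$, the inductive hypothesis and the bound $|S_H|\le8d^2m^{d-1}$ give
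\[
   B_0(S_H)\gtrsim|S_H|^{\theta(1-e/(d-1))}\gtrsim\bigl(|S_H|/m^e\bigr)^{\theta}.
\]
Proposition~\ref{prop:slice} with $T=S$ yields $g(\partial S)\gtrsim(|S|/m^e)^\theta$.

\smallskip\noindent
\emph{Case 2: the set $T$ of chambers of $S$ owning no member of $\cG$ has $|T|\ge|S|/2$.}
By Lemma~\ref{lem:own}, any two members of $T$ are separated by a hyperplane of $\cP\cup\cH_U$. So for each chamber $Q$ of $\cH_U$, the set $S[Q]$ meets at least $|T[Q]|$ chambers of $\cP$. Apply Lemma~\ref{lem:normal}(ii), then Proposition~\ref{prop:few} with $K=U$, and then the subadditivity of $x\mapsto x^\theta$:
\[
   g(\partial S)\ge\sum_QB_U(S[Q])
   \gtrsim\sum_Q\bigl(|T[Q]|/m^e\bigr)^\theta
   \ge\bigl(|T|/m^e\bigr)^\theta.
\]
This proves \eqref{eq:goal}, and with it the first assertion.

\smallskip
For the second assertion, run the same induction with $t=2$ and $e=1$. The base case and Case~1 are unchanged. In Case~2, $\cH_U$ has at most one member. The members of $T$ lie in distinct chambers of $\cP\cup\cH_U$, so
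\[
   m^d/2\le|T|\le2(m/8+1)^d.
\]
Since $d\ge2$, this forces $m<3$. The bound $g(\partial S)\ge1$ then suffices.
\end{proof}

Combining the theorem with the constructions determines the order of the isoperimetric dimension.

\begin{cor}\label{cor:exponent}
Let $d\ge2$. Every nonempty bounded set of chambers in $\R^d$ satisfies $|\partial S|\gtrsim|S|^{1-\sqrt{8/d}}$, and
\[
   \sqrt{d/8}\ \le\ \frac1{1-\alpha_d}\ \le\ 2\sqrt d.
\]
Moreover, $\alpha_2=1/4$ and $1/3\le\alpha_3\le4/9$.
\end{cor}

\begin{proof}
For $d\ge3$ take $t=\lceil\sqrt{d/2}\,\rceil$. Then $t\ge2$ and $2t-2\le d$. Both $1/t$ and $(2t-2)/d$ are at most $\sqrt{2/d}$, so Theorem~\ref{thm:main} gives the lower bound. The upper bound is Proposition~\ref{prop:example}. The statements about $\alpha_2$ and $\alpha_3$, and the remaining case $d=2$, follow from the second assertion of Theorem~\ref{thm:main} and Proposition~\ref{prop:simplex}.
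\end{proof}

\begin{cor}\label{cor:all}
Let $S$ be any nonempty set of chambers of an arrangement in $\R^d$, $d\ge2$, and let $u(S)$ be the number of its unbounded members. Then
\[
   |\partial S|+u(S)\gtrsim|S|^{\alpha},
   \qquad \alpha=\max\Bigl\{\frac{d-1}{2d},\ 1-\sqrt{\frac8d}\Bigr\}.
\]
\end{cor}

\begin{proof}
Add the facet hyperplanes of a simplex whose interior meets every chamber and contains the closure of every bounded chamber. Intersecting the members of $S$ with this interior gives a bounded set of the same size. Its boundary has at most $|\partial S|+(d+1)u(S)$ edges.
\end{proof}

We finish with the application to random walks. Proposition~\ref{prop:half} shows that mixing can take $\Omega(n^d)$ steps. For large $d$, leaving the bounded chambers is always much faster.

\begin{cor}\label{cor:walk}
Let $d\ge3$. For every arrangement of $n\ge2$ hyperplanes in $\R^d$ and every starting chamber, the lazy simple random walk reaches an unbounded chamber in expected time $O(n^{6\sqrt d})$. For arbitrarily large $n$, there are arrangements and starting chambers for which the expected time is $\Omega(n^{\sqrt d/2})$.
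\end{cor}

\begin{proof}
Let $A$ be the set of all bounded chambers, which we may assume is nonempty. Let $\vol(S)$ denote the sum of the degrees in $S$. Every edge inside $S$ has an owner in $S$, so $\vol(S)\le2d^2|S|+|\partial S|$. Since $|A|\le(n+1)^d$, Corollary~\ref{cor:exponent} gives
\[
   h:=\min_{\emptyset\ne S\subseteq A}\frac{|\partial S|}{\vol(S)}\gtrsim n^{-\sqrt{8d}}.
\]
By Cheeger's inequality, the least Dirichlet eigenvalue of the normalized Laplacian on $A$ is at least $h^2/2$; see \cite{Grig}. The lazy walk therefore stays in $A$ for $j$ steps with probability at most $\sqrt{\vol(A)}\,(1-h^2/4)^j$. As $\vol(A)\le n(n+1)^d$, the expected exit time is $O(h^{-2}\log n)=O(n^{6\sqrt d})$.

For the lower bound, take $S$ from Proposition~\ref{prop:example} with $r=\lfloor\sqrt d\rfloor$. Start from the stationary distribution conditioned on $S$. The probability of leaving $S$ within $j$ steps is at most $j|\partial S|/\vol(S)$. So from some chamber the expected exit time is $\Omega(|S|/|\partial S|)=\Omega(n^{\sqrt d/2})$.
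\end{proof}

\section{Concluding Remarks and Further Directions}

We have determined the worst-case isoperimetric dimension up to an absolute constant factor, but the exact value of $\alpha_d$ remains open for every $d\ge3$. The first question is whether $\alpha_3=4/9$. It would also be interesting to know whether $(1-\alpha_d)\sqrt d$ converges.

Our lower bounds apply unchanged to finite sets of bounded chambers in locally finite infinite arrangements, since only finitely many hyperplanes meet a ball containing such a set. For large $d$ the isoperimetric dimension exceeds $2$, the usual threshold for transience. One may ask whether the walk is transient for every $d\ge3$ when all chambers are bounded.

Finally, the joints theorem is algebraic, and our proof uses the equations of the hyperplanes in an essential way. We do not know whether the exponent tends to $1$ for tope graphs of affine oriented matroids. A negative answer would give an isoperimetric obstruction to realizability.

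\section*{Appendix}

We prove Theorem~\ref{thm:joints}, following the handicap method of \cite{YZ,TYZ,Tang}.

\begin{proof}[Proof of Theorem~\ref{thm:joints}]
Discard the lines that miss $J$. After choosing an affine chart containing $J$ and projecting generically, we may work in $\R^t$. Add lines so that every point of $J$ lies on $t$ lines with independent directions.

For $z\in\R^J$, define
\[
   \nu_z(x,L)=\max(z_x+\lambda_L,\,0),
\]
where $\lambda_L$ is the unique number for which $\sum_{x\in J\cap L}\nu_z(x,L)=1$. Let $w_x(z)$ be the minimum of $\prod_i\nu_z(x,L_i)$ over all $t$-tuples of lines through $x$ with independent directions. The functions $w_x$ are continuous. Increasing $z_x$ does not increase any $\lambda_L$, and so does not increase $w_y$ for $y\ne x$.

We first show that for every $z$,
\begin{equation}\label{eq:count}
   \sum_{x\in J}w_x(z)\ge\frac1{t!}.
\end{equation}
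At each $x$, fix a minimizing tuple $L_1,\dots,L_t$, with directional derivatives $\partial_1,\dots,\partial_t$. Let $D$ be a positive integer. On polynomials $f$ of degree less than $D$, impose at each $x$ the conditions
\[
   \partial_1^{a_1}\cdots\partial_t^{a_t}f(x)=0
   \qquad\text{whenever }0\le a_i<D\nu_z(x,L_i)\text{ for all }i.
\]
Suppose that $f\ne0$ satisfies them. Write $\ord_xf$ for its order of vanishing at $x$, and choose $x\in J$ minimizing $\ord_xf-Dz_x$. Choose $a_1,\dots,a_t$ with sum $\ord_xf$ and $\partial_1^{a_1}\cdots\partial_t^{a_t}f(x)\ne0$. For some $i$ we have
\[
   a_i\ge D\nu_z(x,L_i)\ge D(z_x+\lambda_{L_i}).
\]
The restriction of $\prod_{j\ne i}\partial_j^{a_j}f$ to $L_i$ is nonzero. At each $y\in J\cap L_i$ it vanishes to order at least
\[
   \ord_yf-\ord_xf+a_i\ge D(z_y+\lambda_{L_i}),
\]
and hence to order at least $D\nu_z(y,L_i)$. It thus has at least $D$ zeros counted with multiplicity, which is impossible. So only $f=0$ satisfies the conditions, and
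\[
   \sum_{x\in J}\prod_{i=1}^t\lceil D\nu_z(x,L_i)\rceil\ge\binom{D-1+t}{t}.
\]
Dividing by $D^t$ and letting $D\to\infty$ proves \eqref{eq:count}.

Now let $Z$ be the set of $z\in[0,\infty)^J$ such that $w_x(z)\le p(x)/(2\,t!)$ whenever $z_x>0$. This set is closed and contains $0$. We claim that it is bounded. If a coordinate of $z\in Z$ exceeds $|J|$, then two consecutive values in $\{0\}\cup\{z_x\mid x\in J\}$ differ by more than $1$. Let $Y$ be the set of points above this gap. On any line meeting $Y$, the points outside $Y$ receive weight $0$. So the values $w_y(z)$ for $y\in Y$ are unchanged if we keep only $Y$ and the lines meeting it. By \eqref{eq:count} their sum is at least $1/t!$. By the definition of $Z$ it is at most $1/(2\,t!)$, a contradiction.

Choose $z\in Z$ maximizing $\sum_xz_x$. If $w_x(z)<p(x)/(2\,t!)$ for some $x$, a small increase of $z_x$ would keep $z$ in $Z$. Hence $w_x(z)\ge p(x)/(2\,t!)$ for all $x$, and $\nu=\nu_z$ has the required properties.
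\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} B.~Bollob\'as and I.~Leader, Edge-isoperimetric inequalities in the grid, \emph{Combinatorica} 11 (1991).

\bibitem{BG} J.~Bourgain and L.~Guth, Bounds on oscillatory integral operators based on multilinear estimates, \emph{Geom. Funct. Anal.} 21 (2011).

\bibitem{CT} A.~Carbery and M.~C.~Y.~Tang, Non-transversal multilinear duality and joints, arXiv:2203.02320.

\bibitem{CCMW} J.~Chalopin, V.~Chepoi, S.~Moran and M.~K.~Warmuth, Unlabeled sample compression schemes and corner peelings for ample and maximum classes, \emph{J. Comput. System Sci.} 127 (2022).

\bibitem{Grig} A.~Grigor'yan, \emph{Introduction to Analysis on Graphs}, American Mathematical Society, 2018.

\bibitem{GK} L.~Guth and N.~H.~Katz, Algebraic methods in discrete analogs of the Kakeya problem, \emph{Adv. Math.} 225 (2010).

\bibitem{Harper} L.~H.~Harper, Optimal assignments of numbers to vertices, \emph{J. Soc. Indust. Appl. Math.} 12 (1964).

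\bibitem{KSS} H.~Kaplan, M.~Sharir and E.~Shustin, On lines and joints, \emph{Discrete Comput. Geom.} 44 (2010).

\bibitem{KW} D.~Kuzmin and M.~K.~Warmuth, Unlabeled compression schemes for maximum classes, \emph{J. Mach. Learn. Res.} 8 (2007).

\bibitem{LP} D.~A.~Levin and Y.~Peres, \emph{Markov Chains and Mixing Times}, second edition, American Mathematical Society, 2017.

\bibitem{Marc} T.~Marc, Edge-isoperimetric inequalities in chamber graphs of hyperplane arrangements, arXiv:2604.01061.

\bibitem{Q} R.~Quilodr\'an, The joints problem in $\R^n$, \emph{SIAM J. Discrete Math.} 23 (2010).

\bibitem{RR} B.~I.~P.~Rubinstein and J.~H.~Rubinstein, A geometric approach to sample compression, \emph{J. Mach. Learn. Res.} 13 (2012).

\bibitem{Tang} M.~C.~Y.~Tang, Multijoints and factorisation, arXiv:2203.02328.

\bibitem{TYZ} J.~Tidor, H.-H.~H.~Yu and Y.~Zhao, Joints of varieties, \emph{Geom. Funct. Anal.} 32 (2022).

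\bibitem{YZ} H.-H.~H.~Yu and Y.~Zhao, Joints tightened, \emph{Amer. J. Math.} 145 (2023).

\bibitem{Zhang} R.~Zhang, A proof of the multijoints conjecture and Carbery's generalization, \emph{J. Eur. Math. Soc.} 22 (2020).

\end{thebibliography}

\end{document}
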